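\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[BHH Theorem for Mixing Sequences]
{Beardwood-Halton-Hammersley Theorem for Mixing Sequences:\\ Extreme Counterexamples and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stationary $\rho$-mixing sequence of uniformly distributed points in $[0,1]^d$ whose normalized shortest path length oscillates almost surely between zero and the worst-case traveling salesman constant. We also show that the Beardwood-Halton-Hammersley limit exists for every stationary sequence in the cube that is absolutely regular or whose strong mixing coefficients satisfy $\sum \alpha(n)/n<\infty$. This series condition is sharp. Finally, we determine exactly which mixing rates permit the widest oscillation.
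\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and put $q=(d-1)/d$. For points $x_1,\ldots,x_n$ in $[0,1]^d$, the traveling salesman functional is
$$
L(x_1,\ldots,x_n)=\min_\sigma\sum_{t=1}^{n-1}|x_{\sigma(t)}-x_{\sigma(t+1)}|,
$$
where $\sigma$ ranges over the orderings of the points. For a random sequence we write $L_n=L(X_1,\ldots,X_n)$. Two positive constants, both depending on $d$, govern the growth of $L$. Beardwood, Halton and Hammersley (1959) proved that if the $X_t$ are independent with a common law whose absolutely continuous part has density $f$, then
\begin{equation}\label{eq:BHH}
\lim_{n\to\infty}n^{-q}L_n=\beta\int f(x)^q\,dx\quad\text{almost surely.}
\end{equation}
Steele and Snyder (1989) proved the worst-case counterpart
\begin{equation}\label{eq:worst}
\lim_{n\to\infty}n^{-q}\max_{x_1,\ldots,x_n}L(x_1,\ldots,x_n)=\gamma .
\end{equation}

Arlotto and Steele (2016) showed that the BHH theorem \eqref{eq:BHH} does not survive when independence is weakened to ergodicity. In the unit square they found a stationary ergodic sequence with uniform marginals for which $\liminf n^{-1/2}L_n\leq c_1<c_2\leq\limsup n^{-1/2}L_n$, with unspecified constants $c_1$ and $c_2$. We show that one can take $c_1=0$ and $c_2=\gamma$, the widest gap that any sequence of points can have, and that one can do so under a mixing condition. We then find how much mixing restores the limit.

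We index stationary sequences by $\Z$. With $\mathcal F_-=\sigma(X_t:t\leq0)$ and $\mathcal F_n=\sigma(X_t:t\geq n)$, the strong mixing and maximal correlation coefficients are
\begin{align*}
\alpha(n)&=\sup\{|\P(A\cap B)-\P(A)\P(B)|:A\in\mathcal F_-,\ B\in\mathcal F_n\},\\
\rho(n)&=\sup\{|\operatorname{Corr}(F,G)|:F\in L^2(\mathcal F_-),\ G\in L^2(\mathcal F_n)\}.
\end{align*}
One has $4\alpha(n)\leq\rho(n)$, and $\alpha(n)\to0$ implies ergodicity (Bradley, 2005). By a \emph{rate} we mean any nonincreasing sequence $a(1),a(2),\ldots$ in $(0,1]$ that tends to zero. We call a stationary sequence \emph{uniform} if $X_0$ is uniformly distributed on $[0,1]^d$ and the $X_t$ are almost surely distinct.

\begin{theorem}[Widest Possible Oscillation]\label{th:extreme}
Let $a$ be a rate such that $\sum a(n)^p/n=\infty$ for every $p\geq1$. There is a uniform stationary sequence with $\rho(n)\leq a(n)$ for all $n\geq1$ such that, almost surely,
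$$
\liminf_{n\to\infty}n^{-q}L_n=0\quad\text{and}\quad\limsup_{n\to\infty}n^{-q}L_n=\gamma .
$$
\end{theorem}

One admissible rate is $a(n)=1/\log\log(n+20)$. To state the positive result, let $b(n)$ be the total variation distance between the joint law of $(X_t)_{t\leq0}$ and $(X_t)_{t\geq n}$ and the product of their laws. The sequence is \emph{absolutely regular} if $b(n)\to0$. Repeated points cost nothing to visit, so the limit is expressed through the measure
\begin{equation}\label{eq:nu}
\nu(B)=\P(X_0\in B\text{ and }X_t\neq X_0\text{ for all }t\geq1).
\end{equation}

\begin{theorem}[BHH for Mixing Sequences]\label{th:BHH}
Let $(X_t)$ be a stationary sequence in $[0,1]^d$, and suppose that either
\begin{enumerate}
\item[(i)] $\sum\alpha(n)/n<\infty$, or
\item[(ii)] the sequence is absolutely regular.
\end{enumerate}
Then \eqref{eq:BHH} holds with $f$ equal to the density of the absolutely continuous part of $\nu$. In particular, $n^{-q}L_n\to\beta$ almost surely if the sequence is uniform.
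\end{theorem}

The next two theorems show that the series conditions in Theorems \ref{th:BHH} and \ref{th:extreme} are both exact, whether dependence is measured by $\alpha$ or by $\rho$.

\begin{theorem}[Failure at Every Divergent Rate]\label{th:sharp}
Let $a$ be a rate such that $\sum a(n)/n=\infty$. There are a uniform stationary sequence with $\rho(n)\leq a(n)$ for all $n\geq1$ and deterministic times $n_1<n_2<\cdots$ such that, almost surely, $n_k^{-q}L_{n_k}$ tends to $0$ along odd $k$ and to $\beta$ along even $k$.
\end{theorem}

\begin{theorem}[No Worst Case at Logarithmic Rates]\label{th:noworst}
If a stationary sequence in $[0,1]^d$ satisfies $\sum\alpha(n)^p/n<\infty$ for some $p\geq1$, then $\limsup n^{-q}L_n<\gamma$ almost surely.
\end{theorem}

\subsection*{Shortest Paths through Dependent Points: Earlier Work}

The independent case is treated at length by Yukich (1998). The value of $\beta$ is unknown; for $d=2$, a recent preprint of Dong and Cao (2026) gives $0.6421\leq\beta\leq0.8810$. Much less is known under dependence. Paulin (2014) proves concentration inequalities for tours through weakly dependent points. Arlotto and Steele (2016) observe that exchangeable sequences inherit a limit from \eqref{eq:BHH}, and they prove a limit in mean for the locally uniform processes that arise in their construction. They also call attention to the lack of a checkable criterion for dependent sequences.

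Theorem \ref{th:BHH} is such a criterion. For example, it covers every stationary aperiodic Harris chain in the cube, since these chains are absolutely regular (Bradley, 2005). On the negative side, the only earlier counterexample known to us is that of Arlotto and Steele. Their explicit bounds concern expectations for a stationary process that was not shown to be ergodic: the lower limit of $n^{-1/2}\E L_n$ is at most $\beta/\sqrt2$ and the upper limit is at least $\beta$. By bounded convergence, Theorem \ref{th:sharp} replaces $\beta/\sqrt2$ by $0$.

\subsection*{Remarks on the Methods}

From Arlotto and Steele we take the idea of altering the local geometry of the sample at a succession of scales. In Theorem \ref{th:extreme} we make each alteration so rare that it barely correlates the past with the future. The correlations from different scales do not accumulate, by an instance of the monotonicity of maximal correlation under wirings found by Beigi and Gohari (2015).

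For Theorem \ref{th:BHH} we reduce path lengths to counts of occupied cells. We study these counts with blocking and last-visit arguments from extreme value theory (Leadbetter, 1983; O'Brien, 1987) and with the Hilbert space covariance inequality of Dehling and Philipp (1982). Condition (i) also appears in the work of Berbee (1987) on bounded partial sums. Theorem \ref{th:sharp} needs a second construction, in which near repetitions are common but their time lags are spread over many scales.

Throughout, $[s:t]=\{s,s+1,\ldots,t\}$, and $C$ denotes a constant that depends only on $d$ and may change from line to line.

\section{Three Geometric Estimates}

We regard $L$ as a monotone function of finite sets, with $L(\emptyset)=0$. The following estimates are classical; see Redmond and Yukich (1994) and Yukich (1998, Chapter 3). We put $\kappa=1/(d(d-1))$.

\begin{lemma}[Smoothness and Near Additivity]\label{lm:geometry}
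For finite subsets and points of $[0,1]^d$,
\begin{align}
|L(S)-L(S')|&\leq C|S\triangle S'|^q,\label{eq:smooth}\\
|L(x_1,\ldots,x_n)-L(y_1,\ldots,y_n)|&\leq2\sum_t|x_t-y_t|.\label{eq:lip}
\end{align}
If the cube is partitioned into boxes $Q$ by cutting each axis into $m$ intervals of length at most $2/m$, and if $n\geq\max(|S|,m^d)$, then
\begin{equation}\label{eq:add}
\Big|L(S)-\sum_QL(S\cap Q)\Big|\leq Cn^q(m^d/n)^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:worst}, monotonicity, and the inequality $L(S\cup S')\leq L(S)+L(S'\setminus S)+\sqrt d$. The second is the triangle inequality. Visiting the boxes so that consecutive ones are adjacent gives $L(S)\leq\sum_QL(S\cap Q)+Cm^{d-1}$, which is one half of \eqref{eq:add}.

For the other half, we may assume by \eqref{eq:lip} that the points are interior to their boxes, and we may assume that they do not all lie in one box. Close an optimal path into a tour. Inside $Q$, at most $|S\cap Q|$ arcs of this tour contain points of $S$. Their endpoints lie on the faces of $Q$, so they can be joined by a cycle of length at most $Cm^{-1}(1+|S\cap Q|^r)$, where $r=(d-2)/(d-1)$. The arcs, the cycle, and a second copy of alternate edges of the cycle form a connected Eulerian graph, whose length bounds $L(S\cap Q)$. Now sum over $Q$ and use concavity and the identity $q-r=\kappa$.
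\end{proof}

\section{Building a Mixing Sequence Digit by Digit}\label{se:digits}

The $j$th \emph{digit} of a point is the vector of the $j$th binary digits of its coordinates. We build the process of Theorem \ref{th:extreme} in steps, each of which appends digits to all of the $X_t$ at once. We first need a pattern to place inside small cubes. For $\lambda\in\{2,4,8,\ldots\}$, let $\mathbb G_\lambda=\{0,1/\lambda,\ldots,1-1/\lambda\}^d$, with addition modulo one.

\begin{lemma}[Templates]\label{lm:template}
For $c\in\{0,\gamma\}$ and each $\lambda$ there is a stationary sequence $(W_i)$ with uniform marginals on $\mathbb G_\lambda$ such that $(W_i)_{i\leq0}$ is independent of $(W_i)_{i>\lambda^2}$ and
$$
\E|\lambda^{-q}L(W_1,\ldots,W_\lambda)-c|\leq\epsilon(\lambda),\qquad\text{where }\lim_{\lambda\to\infty}\epsilon(\lambda)=0.
$$
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_\lambda\in\mathbb G_\lambda$ with path length $(c+o(1))\lambda^q$. For $c=0$ take them all equal, and for $c=\gamma$ round a worst-case configuration and use \eqref{eq:lip}. Extend $z$ periodically. Let the variables $V_i$ and $\xi_i$, $i\in\Z$, be independent and uniform on $\mathbb G_\lambda$ and $[0,1]$ respectively. Let $\sigma(i)$ be the index that minimizes $\xi$ over $[i-\lambda^2:i]$, and set
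$$
W_i=V_{\sigma(i)}+z_{i-\sigma(i)}.
$$
Stationarity, uniformity and the range of dependence are immediate. With probability at least $1-2/\lambda$ we have $\sigma(1)=\cdots=\sigma(\lambda)$, and then $\{W_1,\ldots,W_\lambda\}$ is a translate modulo one of $\{z_1,\ldots,z_\lambda\}$. Such a translation rearranges $2^d$ boxes rigidly. By \eqref{eq:add} with $m=2$, it changes the length by $o(\lambda^q)$.
\end{proof}

Fix a rate $a$. Suppose that the first $J$ digits of every $X_t$ have been defined, and let $Q_t$ be the dyadic cube of side $2^{-J}$ that they specify. There are two ways to continue, and both use fresh randomness.

A \emph{free step} appends one independent uniform digit to each $X_t$.

A \emph{linking step} with parameters $(\lambda,c)$ is allowed when $2^{dJ}\geq\lambda^2$. We set
\begin{equation}\label{eq:parameters}
n=\lambda2^{dJ},\qquad h=\lambda^{-3}n,\qquad N=\lambda^2n,
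\end{equation}
and we define $\theta\in(0,1)$ by $2(1-\theta)^{h/2}=a(N)$. Each time is declared a \emph{reset} independently with probability $\theta$. Two times $s<t$ are \emph{linked} if they are consecutive visits of $(Q_t)$ to the same cube, $2h\leq t-s\leq n$, and $[s:t]$ contains no reset. The maximal chains of linked times are called \emph{runs}. They are finite, and, counting singletons, they partition $\Z$. Each run receives an independent copy of the template. If $t$ is the $i$th time of its run, we append the $\log_2\lambda$ digits of $W_i$ to $X_t$.

\begin{lemma}[Preservation of the Mixing Rate]\label{lm:mixing}
Starting from $J=0$, any deterministic infinite succession of free and linking steps yields a stationary sequence with uniform marginals and with $\rho(g)\leq a(g)$ for all $g\geq1$.
\end{lemma}

\begin{proof}
The steps commute with the time shift, and the new digits at any one time are conditionally uniform. This gives stationarity and uniform marginals.

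Consider one linking step, and condition on all earlier digits. Whether $s$ and $t$ are linked is decided within $[s:t]$, and the template is stationary. Hence we have the following \emph{locality} property: given the resets, the law of the new digits on a half-line depends only on the earlier digits and the resets on that half-line.

Let $F$ and $G$ be bounded functions of the new digits at times $t\leq0$ and $t\geq g$ respectively. We claim that
\begin{equation}\label{eq:onestep}
|\Cov(F,G)|\leq a(g)(\Var F\,\Var G)^{1/2}.
\end{equation}
By locality, the conditional means of $F$ and $G$ given the resets are independent. Thus $\Cov(F,G)$ is the expectation of the conditional covariance. If $g>N$, two times of one run that lie in the two half-lines are more than $\lambda^2$ links apart, so the conditional covariance vanishes.

If $g\leq N$, the conditional covariance still vanishes unless some link joins $s\leq0$ to $t\geq1$. Such a link forces either the event $A_-$ that $[1-h:0]$ has no reset or the event $A_+$ that $[1:h]$ has no reset. Let $\sigma_F$ and $\sigma_G$ be the conditional standard deviations. By locality, $(\sigma_F,\1_{A_-})$ is independent of $(\sigma_G,\1_{A_+})$, so
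$$
|\Cov(F,G)|\leq\E[\sigma_F\sigma_G(\1_{A_-}+\1_{A_+})]\leq2(1-\theta)^{h/2}(\Var F\,\Var G)^{1/2}.
$$
Since $a(N)\leq a(g)$, this proves \eqref{eq:onestep}. For a free step, locality and \eqref{eq:onestep} are trivial.

Now drop the conditioning, and let $F$ and $G$ be functions of finitely many digits at times $t\leq0$ and $t\geq g$. Let $F_j$ and $G_j$ be their martingale differences as the digits of step $j$ are revealed at all times. Backward induction and locality show that $F_j$ involves only times $t\leq0$ and that $G_j$ involves only times $t\geq g$. So \eqref{eq:onestep} and the Cauchy--Schwarz inequality give
$$
|\Cov(F,G)|=\Big|\sum_j\E[F_jG_j]\Big|\leq a(g)\sum_j\|F_j\|_2\|G_j\|_2\leq a(g)(\Var F\,\Var G)^{1/2}.
$$
Such functions are dense in the two $L^2$ spaces, and the lemma follows.
\end{proof}

\section{Parameter Choices and Path Lengths: Proof of Theorem \ref{th:extreme}}

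We proceed in stages $i=1,2,\ldots$. In stage $i$ we take $\lambda=2^i$, with $c=0$ if $i$ is odd and $c=\gamma$ if $i$ is even. We make linking steps at $J=J_i,J_i+4i,J_i+8i,\ldots$, and we fill all other digits by free steps. If $N'$ denotes the value of $N$ at the preceding linking step (or $0$ if there is none), we require
\begin{equation}\label{eq:spacing}
\lambda^dN'\leq h.
\end{equation}
Within a stage this holds because $d+3\leq4d-2$. At the start of a stage we secure it by taking $J_i$ large.

For each linking step, let $A$ be the event that $[1:n]$ contains no reset of that step. Then $\P(A)=(a(N)/2)^{2\lambda^3}$. Within a stage $N$ runs through a geometric progression, so by our hypothesis these probabilities have a divergent sum. We end the stage once their sum exceeds one.

There are infinitely many free steps, so the $X_t$ are almost surely distinct. By Lemma \ref{lm:mixing}, only the path lengths remain to be checked.

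\begin{lemma}[Path Length in the Absence of Resets]\label{lm:noreset}
For a linking step, let $\widetilde L$ be the path length through $X_1,\ldots,X_n$ when the digits of all later steps are replaced by zeros. Then
$$
\E\big[\,|n^{-q}\widetilde L-c|\ \big|\ A\,\big]\leq\delta(\lambda),
$$
where $\delta(\lambda)>0$ depends only on $\lambda$ and $d$ and tends to zero as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
A step gives conditionally independent uniform digits to two times $s\neq t$ unless it is a linking step whose interval $[2h:N]$ contains $|s-t|$. By \eqref{eq:spacing} these intervals are disjoint, so at most one earlier step is exceptional for a given pair. That step has at most $\lambda^d$ possible outcomes at each time. Therefore
\begin{equation}\label{eq:pairs}
\P(Q_s=Q_t)\leq2^{-dJ}\big(1+\lambda^d\,\1(|s-t|\leq N')\big).
\end{equation}
Let $K_Q$ count the visits to $Q$ during $[1:n]$, and call $Q$ \emph{bad} if two of these visits are less than $2h$ apart. Summing \eqref{eq:pairs} over pairs and using \eqref{eq:spacing}, we find
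\begin{align*}
\E\sum_Q(K_Q-\lambda)^2&\leq n+2nh2^{-dJ}\leq2\lambda\,2^{dJ},\\
\E\sum_Q\1(Q\text{ is bad})&\leq3nh2^{-dJ}=3\lambda^{-1}2^{dJ}.
\end{align*}
These bounds also hold given $A$, since $A$ is independent of the earlier digits.

Let $\ell_Q$ be the path length through the truncated points in $Q$, after $Q$ is rescaled to unit size. By \eqref{eq:add},
$$
\Big|n^{-q}\widetilde L-2^{-dJ}\sum_Q\lambda^{-q}\ell_Q\Big|\leq C\lambda^{-\kappa}.
$$
On $A$, the visits during $[1:n]$ to a cube that is not bad are consecutive times of one run, so they carry a segment of the template of length $K_Q$. Given the earlier digits and the resets, Lemma \ref{lm:template} and \eqref{eq:smooth} therefore bound the expectation of $|\lambda^{-q}\ell_Q-c|$ on $A$ by
$$
\epsilon(\lambda)+C|K_Q/\lambda-1|^q+C\,\1(Q\text{ is bad}).
$$
Averaging over $Q$ and applying Jensen's inequality, we may take $\delta(\lambda)=\epsilon(\lambda)+C(\lambda^{-q/2}+\lambda^{-\kappa})$.
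\end{proof}

Call a linking step \emph{successful} if $A$ occurs and $|n^{-q}\widetilde L-c|\leq2\delta(\lambda)$. By Lemma \ref{lm:noreset}, success has probability at least $\P(A)/2$. It is also independent of the resets of later steps. Let $A_1,\ldots,A_r$ be the events $A$ of one stage, which are independent. Decomposing according to the last of them that occurs, we see that the stage contains a success with probability at least
$$
\frac12\sum_{k=1}^r\P(A_k)\prod_{k<l\leq r}(1-\P(A_l))=\frac12\,\P(A_1\cup\cdots\cup A_r)\geq\frac{1-e^{-1}}2>\frac14 .
$$
By \eqref{eq:lip} we always have $|L_n-\widetilde L|\leq2\sqrt d\,n2^{-J}/\lambda=2\sqrt d\,\lambda^{-q}n^q$.

With probability at least $1/4$, infinitely many even stages contain a success, and then $\limsup n^{-q}L_n=\gamma$. This upper limit is shift invariant by \eqref{eq:smooth}, and the process is ergodic, so the probability is one. The odd stages give $\liminf n^{-q}L_n=0$ in the same way. \qed

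\section{Occupied Cells of a Mixing Sequence}

We now consider an arbitrary stationary sequence in the cube. Let $\BB$ be a finite family of disjoint Borel sets, which we call cells. Its \emph{mesh} is the largest diameter of a cell. For a time interval $I$, let $H_I\subseteq\BB$ be the set of cells visited during $I$. We write
$$
R_n(\BB)=|H_{[1:n]}|,\qquad p_m(B)=\P(B\in H_{[1:m]}),\qquad\Psi_n(\BB)=\sum_{B\in\BB}(1-e^{-n\nu(B)}).
$$
Our aim is to show that $R_n$ is close to its Poisson approximation $\Psi_n$. The main tool is the following form of the inequality of Dehling and Philipp (1982).

\begin{lemma}[Dimension-Free Covariance Bound]\label{lm:cov}
Let $U$ and $V$ be random vectors that take finitely many values in a Euclidean space and are measurable with respect to $\mathcal F_-$ and $\mathcal F_g$ respectively. Then
$$
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\leq8\alpha(g)\max|U|\max|V|.
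$$
\end{lemma}

\begin{proof}
Put $c_{uv}=\P(U=u,V=v)-\P(U=u)\P(V=v)$. For all signs $s_u$ and $t_v$ we have $|\sum c_{uv}s_ut_v|\leq4\alpha(g)$. Grothendieck's inequality says that replacing the products of signs by inner products of vectors in the unit ball increases such a bound by at most a universal factor, and this factor is less than $2$ (Krivine, 1979).
\end{proof}

\begin{lemma}[Variance Recursion]\label{lm:variance}
Let $g_k=2^{\lfloor k/2\rfloor}$, and let $v_k$ be the supremum of $4^{-k}\Var R_n(\BB)$ over all $n\leq2^k$ and all $\BB$. Then
$$
v_{k+1}\leq\tfrac34v_k+63\alpha(g_k)+2^{-k}.
$$
\end{lemma}

\begin{proof}
Write $m=2^k$ and $g=g_k$. It suffices to consider $m<n\leq2m$. Put $H=H_{[1:m]}$, $H'=H_{[m+g:n]}$ and $T=|H\cup H'|$, so that $0\leq R_n-T\leq g$. We have $T=\langle U,V\rangle$ and $T^2=\langle U\otimes U,V\otimes V\rangle$ for the vectors
$$
U=(|H|/\sqrt m,\ \sqrt m,\ \1_H),\qquad V=(\sqrt m,\ |H'|/\sqrt m,\ -\1_{H'}),
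$$
whose squared norms are at most $3m$. Let $T^*$ be defined like $T$, but from independent copies of $H$ and $H'$. Lemma \ref{lm:cov} shows that the first moments of $T$ and $T^*$ differ by at most $24m\alpha(g)$, and the second moments by at most $72m^2\alpha(g)$. Both variables lie in $[0,2m]$, so
$$
\Var T\leq\Var T^*+168m^2\alpha(g).
$$
Given either of the two sets, $T^*$ is a constant plus an occupancy count for the remaining cells over at most $m$ consecutive times. The Efron--Stein inequality thus gives $\Var T^*\leq2m^2v_k$. Finally, $\Var R_n\leq\frac32\Var T+3g^2$, and we divide by $4m^2$.
\end{proof}

To handle the means we use the quantity $\Delta_m(\BB)=\sum_B|p_m(B)/m-\nu(B)|$.

\begin{lemma}[Short Blocks and Independent Blocks]\label{lm:blocks}
There are numbers $\epsilon_m\to0$ such that $\limsup_n\Delta_m(\BB_n)\leq\epsilon_m$ whenever the mesh of $\BB_n$ tends to zero. Moreover, if $Km\leq n$, then
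\begin{equation}\label{eq:blocks}
\Big|\sum_{B\in\BB}\big(1-(1-p_m(B))^K\big)-\Psi_n(\BB)\Big|\leq m+n\Delta_m(\BB)+(n-Km).
\end{equation}
\end{lemma}

\begin{proof}
Decomposing by the last visit to $B$ gives
$$
p_m(B)=\sum_{j=0}^{m-1}\P(X_0\in B,\ X_1\notin B,\ldots,X_j\notin B).
$$
The $j$th event differs from the event in \eqref{eq:nu} only if $X_0\in B$ and one of two things happens. Either $|X_t-X_0|$ is positive and at most the mesh for some $t\in[1:j]$, or the first repetition of $X_0$ occurs at a finite time greater than $j$. The probability of the first possibility tends to zero with the mesh. That of the second tends to zero as $j\to\infty$, and we let $\epsilon_m$ be its average over $j<m$.

For \eqref{eq:blocks}, use $0\leq e^{-Kp}-(1-p)^K\leq Kp^2e^{-Kp}\leq p$ and $\sum_Bp_m(B)\leq m$, and then bound $|e^{-Kp_m(B)}-e^{-n\nu(B)}|$ by $|Kp_m(B)-n\nu(B)|$.
\end{proof}

\begin{proposition}[Poisson Occupancy]\label{pr:occupancy}
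Assume (i) or (ii) of Theorem \ref{th:BHH}. Let $\BB_n$ be deterministic families with $O(n)$ cells and with mesh tending to zero. For each $\tau>1$, almost surely,
$$
R_n(\BB_n)-\Psi_n(\BB_n)=o(n)\quad\text{along }n=\lfloor\tau^j\rfloor .
$$
\end{proposition}

\begin{proof}
\emph{Case (i).} Here $\sum_k\alpha(g_k)=2\sum_k\alpha(2^k)<\infty$, so Lemma \ref{lm:variance} gives $\sum v_k<\infty$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is enough to prove that $\E R_n-\Psi_n=o(n)$. At most $n/M$ cells have $\P(X_0\in B)>M/n$, and each contributes at most one to this difference. We may therefore fix $M$ and assume that there are no such cells.

For $m=2^k$, the nonnegative number $2p_m(B)-p_{2m}(B)$ is the probability that $B$ is visited in both halves of $[1:2m]$. Lemma \ref{lm:cov}, applied to indicator vectors, gives
\begin{align*}
\sum_B\big(2p_m(B)-p_{2m}(B)\big)&\leq g_k+\E|H_{[1:m]}\cap H_{[m+g_k:2m]}|\\
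&\leq g_k+\sum_Bp_m(B)^2+8m\alpha(g_k).
\end{align*}
Since $\sum_Bp_m(B)^2\leq Mm^2/n$, we obtain
$$
\Delta_{2m}\leq\Delta_m+2^{-k/2}+Mm/n+4\alpha(g_k).
$$
Now fix $\eta\in(0,1)$, and let $m=m(n)$ be the power of two in $(\eta n/2,\eta n]$. Iterating the last bound from a fixed level $k_0$, we get
$$
\limsup_{n\to\infty}\Delta_m(\BB_n)\leq\epsilon_{2^{k_0}}+M\eta+\sum_{k\geq k_0}\big(2^{-k/2}+4\alpha(g_k)\big).
$$
The right side tends to $M\eta$ as $k_0\to\infty$.

With $g=\lceil\sqrt n\rceil$, place $K=\lfloor n/(m+g)\rfloor\leq2/\eta$ blocks of length $m$ in $[1:n]$, separated by gaps of length $g$. They omit $n-Km\leq\eta n+o(n)$ times. The probability that all of the blocks miss $B$ is within $K\alpha(g)$ of $(1-p_m(B))^K$, and these errors sum to $o(n)$ over the cells. By \eqref{eq:blocks}, $|\E R_n-\Psi_n|\leq(M+3)\eta n+o(n)$. We conclude by letting $\eta\to0$.

\emph{Case (ii).} Fix $m$ and $g$. Let $Y_j$ be the block of $m$ observations that starts at time $j(m+g)+1$, and let the $U_j$ be independent uniform variables that are independent of the process. The coupling lemma of Berbee (1979), as stated in Rio (2017, Lemma 5.1), provides a measurable function $Y_0^*$ of $((Y_i)_{i\leq0},U_0)$ that has the law of $Y_0$, is independent of $(Y_i)_{i<0}$, and satisfies $\P(Y_0^*\neq Y_0)\leq b(g)$.

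Define $Y_j^*$ by shifting this function. Then $Y_j^*$ is independent of $(Y_i,U_i)_{i<j}$, so the $Y_j^*$ are independent. The sequence $(Y_j,U_j)$ is ergodic, so almost surely the indices with $Y_j^*\neq Y_j$ have density at most $b(g)$.

Let $R^*$ count the cells of $\BB_n$ that are visited by $Y_0^*,\ldots,Y_{K-1}^*$, where $K=\lfloor n/(m+g)\rfloor$. The mean of $R^*$ is the sum in \eqref{eq:blocks}, and its variance is at most $Km^2$ by the Efron--Stein inequality. Also,
$$
|R_n-R^*|\leq n-Km+m\,|\{0\leq j<K:Y_j^*\neq Y_j\}|.
$$
Hence, almost surely along our geometric sequence,
$$
\limsup n^{-1}|R_n-\Psi_n|\leq\frac{2g}{m+g}+b(g)+\epsilon_m .
$$
We let $m\to\infty$ and then $g\to\infty$.
\end{proof}

\section{From Occupied Cells to Path Lengths: Proof of Theorem \ref{th:BHH}}

Let $(X'_t)$ be an independent sequence whose common law is $\nu$ together with an atom at the origin that carries the missing mass. Write $L'_n$ for its path length. By Poincar\'e recurrence $\nu$ has no atoms, so \eqref{eq:nu} defines the same measure for $X'$ as for $X$. Proposition \ref{pr:occupancy} therefore applies to both sequences with the same $\Psi_n$.

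Fix positive integers $\lambda$ and $M$, and put $m=\lfloor(n/\lambda)^{1/d}\rfloor$. Divide the unit cube into $m^d$ equal cubes $Q$, and divide each $Q$ into $M^d$ equal subcubes indexed by $[1:M]^d$. Let $A_Q$ be the set of indices of the subcubes of $Q$ that are visited during $[1:n]$. For an index set $A$, let $\ell(A)$ be the path length through the corresponding centers when $Q$ is rescaled to unit size. Moving each point to the center of its subcube and using \eqref{eq:lip} and \eqref{eq:add}, we get
\begin{equation}\label{eq:discrete}
\Big|L_n-m^{-1}\sum_Q\ell(A_Q)\Big|\leq Cn^q(\lambda^{1/d}/M+\lambda^{-\kappa}).
\end{equation}

The functions $A\mapsto\1(A\cap E=\emptyset)$, for $E\subseteq[1:M]^d$, form a basis by M\"obius inversion. Since $\ell(\emptyset)=0$, there are constants $c_E$, not depending on $n$, such that $\ell(A)=\sum_Ec_E\1(A\cap E\neq\emptyset)$. It follows that
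$$
\sum_Q\ell(A_Q)=\sum_Ec_ER_n(\BB_n^E),
$$
where $\BB_n^E$ has one cell in each $Q$, namely the union of the subcubes indexed by $E$.

The same identity and the bound \eqref{eq:discrete} hold for $X'$. Since $n/m=O(n^q)$, Proposition \ref{pr:occupancy} shows that, almost surely along $n=\lfloor\tau^j\rfloor$,
$$
\limsup n^{-q}|L_n-L'_n|\leq2C(\lambda^{1/d}/M+\lambda^{-\kappa}).
$$
Let $M\to\infty$ and then $\lambda\to\infty$. By \eqref{eq:BHH} for $X'$, we have $n^{-q}L_n\to\beta\int f^q$ along this sequence. Since $L_n$ is nondecreasing, letting $\tau\downarrow1$ through a countable set gives the full limit. \qed

\section{Dyadic Clusters: Proof of Theorem \ref{th:sharp}}

We first construct a sequence that mixes at the rate $a$ but takes only $o(n)$ distinct values, on average, by time $n$. We then separate the repeated values by resampling some of their digits. Set
$$
s_k=a(2^{k+1})/15,\qquad w_0=1,\qquad w_{k+1}=(2-s_k)w_k .
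$$
Our hypothesis says that $\sum s_k=\infty$, so $w_k=o(2^k)$.

\subsection*{A Measure on Sets of Times}

A \emph{grid} $\omega$ is a nested sequence of partitions of $\Z$ into intervals of lengths $1,2,4,\ldots$. An interval of length $2^k$ has \emph{level} $k$, and the two halves of a grid interval are \emph{siblings}. We choose $\omega$ at random by deciding at each level, with a fair coin, which of the two pairings of neighbors to use. The law of $\omega$ is shift invariant, and almost surely any two integers lie in a common grid interval.

Given $\omega$, we define for each interval $I$ of level $k$ a measure $\mm_I$ of mass $w_k$ on the nonempty subsets of $I$. At level zero it is the unit mass. For siblings $I$ and $J$ of level $k$ we set
$$
\mm_{I\cup J}=(1-s_k)(\mm_I+\mm_J)+s_kw_k^{-1}\,\mm_I\otimes\mm_J,
$$
where a pair of sets is identified with its union. On the sets that meet $I$, this measure equals $\mm_I\otimes\pi_J$, where $\pi_J$ is the probability measure
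$$
\pi_J=(1-s_k)\delta_\emptyset+s_kw_k^{-1}\mm_J .
$$
This consistency gives a unique measure $\mm_\omega$ on the nonempty sets $\Gamma\subseteq\Z$ such that, for every grid interval $I$,
\begin{equation}\label{eq:product}
\mm_\omega=\mm_I\otimes\bigotimes_J\pi_J\quad\text{on }\{\Gamma\cap I\neq\emptyset\}.
\end{equation}
Here $J$ ranges over the siblings of the grid intervals that contain $I$, including $I$ itself. The average $\mm=\E\mm_\omega$ is shift invariant. An interval of length $n\leq2^k$ is covered by two intervals of level $k$, so
\begin{equation}\label{eq:mass}
\mm(t\in\Gamma)=1\quad\text{and}\quad\mm(\Gamma\cap[1:n]\neq\emptyset)=o(n).
\end{equation}

\begin{lemma}[Correlation within One Cluster]\label{lm:angle}
Let $\varphi$ be a function of $\Gamma\cap(-\infty,0]$ and let $\psi$ be a function of $\Gamma\cap[n,\infty)$, each vanishing when its argument is empty. Then
$$
\int|\varphi\psi|\,d\mm\leq a(n)\|\varphi\|_{L^2(\mm)}\|\psi\|_{L^2(\mm)}.
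$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to prove this for each $\mm_\omega$. Let $K$ be the smallest grid interval that contains $0$ and $n$, and let $k+1$ be its level, so that $2^{k+1}>n$. Partition $\Z$ into \emph{pieces}: the two halves of $K$, and the siblings of the grid intervals that contain $K$. Each piece lies to the left or to the right of the midpoint of $K$, and the pieces on one side have distinct levels, all at least $k$. Write $I_i$ for the left piece of level $i$ and $J_j$ for the right piece of level $j$, when these exist.

Let $\varphi_i$ be $\varphi$ times the indicator that $I_i$ is the smallest left piece met by $\Gamma$. Define $\psi_j$ in the same way on the right. Then $\varphi=\sum\varphi_i$ and $\psi=\sum\psi_j$, and in each sum the supports are disjoint.

Suppose that $i\leq j$, so that $I_i$ is contained in the sibling $J'$ of $J_j$. Applying \eqref{eq:product} with $I=I_i$, we find
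\begin{equation}\label{eq:left}
\int\varphi_i^2\,\1(\Gamma\cap J_j\neq\emptyset)\,d\mm_\omega=s_j\|\varphi_i\|^2.
\end{equation}
Next apply \eqref{eq:product} with $I=J_j$. Under this product measure, $\Gamma\cap J'$ is independent of $\Gamma\setminus J'$. It is empty with probability $1-s_j$, and it meets $I_i$ with probability $s_jw_i/w_j$. When $\psi_j(\Gamma)\neq0$, the set $\Gamma\cap J'$ has no points on the right side, so $|\psi_j(\Gamma)|\leq|\psi_j(\Gamma\setminus J')|$ for every $\Gamma$. Equality holds when $\Gamma\cap J'$ is empty. Consequently,
\begin{equation}\label{eq:right}
\int\psi_j^2\,\1(\Gamma\cap I_i\neq\emptyset)\,d\mm_\omega\leq\frac{s_jw_i}{(1-s_j)w_j}\|\psi_j\|^2 .
\end{equation}
Since $s_j\leq s_k\leq1/2$ and $w_{l+1}\geq\frac32w_l$, the bounds \eqref{eq:left} and \eqref{eq:right} give
$$
\int|\varphi_i\psi_j|\,d\mm_\omega\leq\sqrt2\,s_k(2/3)^{|i-j|/2}\|\varphi_i\|\|\psi_j\|.
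$$
By symmetry this also holds for $i>j$. We sum over $i$ and $j$, and we use the inequalities $\sqrt2\sum_{l\in\Z}(2/3)^{|l|/2}<15$ and $15s_k\leq a(n)$.
\end{proof}

\subsection*{A Mixing Sequence with Few Values}

Let $\Pi$ be a Poisson process of triples $(\Gamma,z,u)$, with $z\in[0,1]^d$ and $u>0$, and with intensity $\mm(d\Gamma)\,dz\,du$. Among the triples with $t\in\Gamma$, select the one with the least $u$, and let $Y_t$ be its $z$-coordinate. This selection rule is familiar from the representation of max-stable processes (de Haan, 1984).

\begin{lemma}[Few Values and Small Correlations]\label{lm:few}
The sequence $(Y_t)$ is stationary, has uniform marginals, and satisfies $\rho(n)\leq a(n)$ for all $n\geq1$. Moreover, $\E|\{Y_1,\ldots,Y_n\}|=o(n)$.
\end{lemma}

\begin{proof}
Stationarity and uniformity are clear. By \eqref{eq:mass}, the selected $u$ is exponential with mean one. For every $M$ we therefore have
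$$
\E|\{Y_1,\ldots,Y_n\}|\leq ne^{-M}+M\,\mm(\Gamma\cap[1:n]\neq\emptyset),
$$
which gives the last assertion.

For the correlations we use Theorem 1.1 of Last and Penrose (2011). It states that square integrable functions of a Poisson process with $\sigma$-finite intensity satisfy
\begin{equation}\label{eq:fock}
\Cov(F,G)=\sum_{k\geq1}\frac1{k!}\langle T_kF,T_kG\rangle .
\end{equation}
Here $T_kF(y_1,\ldots,y_k)=\E[D_{y_1}\cdots D_{y_k}F]$ with $D_yF=F(\Pi+\delta_y)-F(\Pi)$, and the inner product is taken with respect to the $k$th power of the intensity.

Let $\HH_-$ be the space of square integrable functions of $(\Gamma\cap(-\infty,0],z,u)$ that vanish when the intersection is empty. Define $\HH_+$ in the same way with $[n,\infty)$. By Lemma \ref{lm:angle}, integrated over $z$ and $u$, the projections onto these spaces satisfy $\|P_-P_+\|\leq a(n)$.

If $F$ is a bounded function of $(Y_t)_{t\leq0}$, then it sees each triple only through $(\Gamma\cap(-\infty,0],z,u)$, and it ignores triples for which the intersection is empty. Thus $T_kF\in\HH_-^{\otimes k}$. Likewise $T_kG\in\HH_+^{\otimes k}$ if $G$ is a bounded function of $(Y_t)_{t\geq n}$. Hence $|\langle T_kF,T_kG\rangle|\leq a(n)^k\|T_kF\|\|T_kG\|$. The bound on $\rho(n)$ follows from \eqref{eq:fock} and the Cauchy--Schwarz inequality.
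\end{proof}

\subsection*{Resampling the Digits}

Let $(U_t)$ be independent uniform points, independent of $(Y_t)$. For a set $D$ of positive integers, let $X_t^D$ have the digits of $U_t$ in the positions in $D$ and the digits of $Y_t$ elsewhere. This sequence is stationary with uniform marginals. Its past and future are conditionally independent given $(Y_t)$, and the conditional law of each depends only on the corresponding part of $(Y_t)$. So it too satisfies $\rho(n)\leq a(n)$. Write $L_n^D$ for its path length.

If $D$ is finite, each value of $Y$ gives rise to at most $2^{d|D|}$ values of $X^D$. Lemma \ref{lm:few} and \eqref{eq:smooth} then show that $n^{-q}L_n^D\to0$ in probability.

If $D$ contains every integer greater than $J$, then the successive points of $X^D$ in a dyadic cube of side $2^{-J}$ are independent and uniform in that cube. By the ergodic theorem there are $(2^{-dJ}+o(1))n$ of them by time $n$. By \eqref{eq:BHH} their path length is $(\beta2^{-dJ}+o(1))n^q$, and \eqref{eq:add} gives $n^{-q}L_n^D\to\beta$ almost surely.

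We now alternate between these cases. Put $c_k=0$ for odd $k$ and $c_k=\beta$ for even $k$, and start with $J_0=n_0=0$. Suppose that $D\cap[1:J_{k-1}]$ has been chosen. Extend it to a set $D_k$ by adding no larger integers if $k$ is odd and all larger integers if $k$ is even. Choose $n_k>n_{k-1}$ such that
$$
\P\big(|n_k^{-q}L_{n_k}^{D_k}-c_k|>1/k\big)\leq2^{-k}.
$$
Then choose $J_k>J_{k-1}$ with $2^{J_k}\geq n_k$, and let $D$ agree with $D_k$ on $[1:J_k]$.

By \eqref{eq:lip} we have $|L_{n_k}^D-L_{n_k}^{D_k}|\leq2\sqrt d$, so the Borel--Cantelli lemma gives $n_k^{-q}L_{n_k}^D-c_k\to0$ almost surely. The set $D$ is infinite, so the $X_t^D$ are almost surely distinct. This proves Theorem \ref{th:sharp}. \qed

\section{Unavoidable Close Pairs: Proof of Theorem \ref{th:noworst}}

A nearly worst-case configuration has few close pairs. We show that the sample eventually has many. Implied constants in this section may depend on the process.

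With $c=1/p$, the hypothesis and monotonicity give $\alpha(2^k)=O(k^{-c})$. Lemma \ref{lm:variance} then gives $v_k=O(k^{-c})$. Let $\BB_k$ be a partition of the unit cube into $O(2^k)$ cubes of diameter at most $\frac14q\gamma2^{-(k+2)/d}$. For this partition, let $S_k(I)=|I|-|H_I|$ be the number of surplus points during $I$. It is nondecreasing in $I$.

\begin{lemma}[Persistence of the Surplus]\label{lm:surplus}
There is a $\delta>0$ such that, almost surely, $S_k([2^k+1:2^{k+1}])>\delta2^k$ for all large $k$.
\end{lemma}

\begin{proof}
Fix an integer $r>2/c$, and let $I$ be an interval of length $w=2^k8^{-r}$, where $k$ is large. Let $H$ and $H'$ be the sets of cells visited in its first and last quarters. Then $S_k(I)$ is at least $w/4-|H|$ and at least $|H\cap H'|$. Lemma \ref{lm:cov} and the Cauchy--Schwarz inequality give
$$
\E|H\cap H'|\geq(\E|H|)^2/|\BB_k|-o(w).
$$
By considering whether or not $\E|H|\leq w/8$, we find a $\delta>0$ such that $\E S_k(I)\geq2\delta2^k$ for all large $k$. Chebyshev's inequality and monotonicity now yield
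\begin{equation}\label{eq:single}
\P(S_k(I)\leq\delta2^k)=O(k^{-c})\quad\text{whenever }|I|\geq2^k8^{-r}.
\end{equation}

This bound need not be summable, so we treat many scales together. Let $M$ be large, let $\eta=M^{-c}$, and let $k$ range over $[M:2M-1]$. For $0\leq j\leq r$ and $w=2^k8^{-j}$, define
$$
E_{k,j}^+=\{S_k([w+1:2w])\leq\delta2^k\},\qquad E_{k,j}^-=\{S_k([-2w:-w-1])\leq\delta2^k\}.
$$
Let $Z_j^\pm$ be the number of $k$ for which $E_{k,j}^\pm$ occurs, and put $t_j=M\eta^{(r-j)/2}$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:induction}
\P(Z_j^\pm>t_j)=O(\eta^{1/2}).
\end{equation}

This is trivial for $j=r$. Assume it for some $j\geq1$, and let $\Omega$ be the event that $Z_j^-$ or $Z_j^+$ exceeds $t_j$. The two vectors $\big(\1(E_{k,j}^\pm)\1(Z_j^\pm\leq t_j)\big)_k$ have at most $t_j$ nonzero coordinates, and they depend on times at least $2^M8^{-r}$ apart. Lemma \ref{lm:cov} and \eqref{eq:single} give
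\begin{equation}\label{eq:twosided}
\sum_k\P\big((E_{k,j}^-\cap E_{k,j}^+)\setminus\Omega\big)=O(\eta t_j).
\end{equation}

Let $\Omega^*$ be the event that, for some $m$, more than $m/8$ of the shifts of the process by $1,\ldots,m$ belong to $\Omega$. The maximal ergodic inequality gives $\P(\Omega^*)\leq8\P(\Omega)=O(\eta^{1/2})$. On $E_{k,j-1}^+$ the interval $[8w+1:16w]$ has surplus at most $\delta2^k$. Hence each of the $4w$ shifts by $s\in[10w+1:14w]$ belongs to $E_{k,j}^-\cap E_{k,j}^+$. Outside $\Omega^*$, at least half of these shifts avoid $\Omega$. By stationarity,
$$
\P(E_{k,j-1}^+\setminus\Omega^*)\leq2\,\P\big((E_{k,j}^-\cap E_{k,j}^+)\setminus\Omega\big).
$$
Summing over $k$ and using \eqref{eq:twosided} and Markov's inequality, we obtain \eqref{eq:induction} for $Z_{j-1}^+$. Reversing time gives it for $Z_{j-1}^-$.

Since $t_0<1$, the case $j=0$ says that $\P(\bigcup_kE_{k,0}^+)=O(M^{-c/2})$. This is summable as $M$ runs through the powers of two, and the lemma follows.
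\end{proof}

Now let $2^{k+1}\leq n\leq2^{k+2}$ and $R=R_n(\BB_k)$. By Lemma \ref{lm:surplus}, almost surely $n-R\geq\delta n/4$ for all large $n$. Keep one point in each occupied cell, and move the other points of that cell onto it. By \eqref{eq:worst} and \eqref{eq:lip},
$$
L_n\leq\gamma R^q+\tfrac12q\gamma n^{-1/d}(n-R)+o(n^q).
$$
Concavity gives $R^q\leq n^q-qn^{-1/d}(n-R)$, so $\limsup n^{-q}L_n\leq\gamma(1-q\delta/8)$. \qed

\section{Further Remarks and Open Problems}

Arlotto and Steele (2016) raise the possibility that their limit process $X^*$ is ergodic or even mixing. It is not mixing, so Theorems \ref{th:extreme} and \ref{th:sharp} did require new constructions. In their notation, the points $X_0^{(j)}$ and $X_{N_j}^{(j)}$ are within torus distance $\epsilon_j$ with probability at least $1/2$. By their closeness lemma, passing to $X^*$ changes this probability by at most $N_j\sum_{k>j}N_k^{-1}=o(1)$. Mixing would force the probability to tend to zero. We do not decide whether $X^*$ is ergodic.

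Our proofs use only that $L$ is monotone, translation invariant and homogeneous, together with Lemma \ref{lm:geometry} and the limits \eqref{eq:BHH} and \eqref{eq:worst}. They apply to any functional of finite sets with these properties.

Two questions about uniform sequences remain. First, for an intermediate rate such as $a(n)=1/\log(n+2)$, the almost sure upper limit of $n^{-q}L_n$ can be at least $\beta$ and is always less than $\gamma$. What is the supremum of its possible values? Second, Theorem \ref{th:extreme} reaches $\gamma$ through rare events. Can $\limsup n^{-q}\E L_n$ exceed $\beta$ when $\alpha(n)\to0$?

\end{document}
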